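# On the price of betting for convex hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** A betting test rejects a null hypothesis when a gambler, playing one observation at a time in a game that offers no advantage under the null, has multiplied an initial stake by $1/\alpha$. For the mean of a bounded scalar, the resulting confidence sets are known to be nearly as tight as any that are valid for i.i.d. data. We determine how far this extends to arbitrary convex nulls. Write $L=\log(1/\alpha)$. **(i)** On any sample space, every level-$\alpha$ test based on $n$ i.i.d. observations can be converted into a betting strategy, at a cost governed by how quickly the alternatives can be learned. On an alphabet of $k$ letters, the expected rejection time is at most a universal constant times
$$n+\frac{n^2}{L}\log\Big(1+\frac{\sqrt{kL}}{n}\Big).$$
**(ii)** This order is unimprovable for all $k\ge2$, $\alpha\le 1/8$ and $n\ge300L$, even when the null only specifies the mean of a bounded random vector. On a countably infinite alphabet there is no finite bound. **(iii)** The conversion extends to confidence sequences, simultaneously for all distributions and false parameter values. Thus betting is not near-optimal in general, and its worst-case sample size is quadratic in the optimal one, up to a necessary logarithm of the alphabet size.

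## 1 Introduction

This paper asks how much is lost by requiring a test or a confidence set to be obtained by betting. We observe i.i.d. data $X_1,X_2,\ldots$ in a space $\mathcal X$ and test whether their law belongs to a convex set $\mathcal P$. Convex nulls include a prescribed mean vector, moment inequalities, symmetry, monotonicity of a density, and balls in total variation or another $f$-divergence. A confidence set for a mean inverts a family of such tests.

A bettor commits to a payoff before each observation, and this payoff must have expectation at most one under every $P\in\mathcal P$. The resulting test remains valid under optional stopping. It even remains valid when an adversary picks the law of each observation from $\mathcal P$ after seeing the past. A competitor that only needs to be valid for i.i.d. data faces a weaker requirement, and might therefore need fewer observations.

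For scalar bounded means this advantage is small. Shekhar and Ramdas (2023) showed that the betting sets of Waudby-Smith and Ramdas (2024) nearly attain a lower bound that applies to every method. Martinez-Taboada and Ramdas (2026) have since attained the Gaussian width by betting. Shekhar and Ramdas asked whether near-optimality extends to general observation spaces.

For general nulls, existing optimality results concern limits in which the alternative is fixed and either $\alpha\to0$ or the sample size diverges (Agrawal et al., 2025; Shekhar, 2025; Ram and Ramdas, 2026). The cost of learning which bet to place disappears in these limits. Two special cases are also understood. Betting loses nothing when the null is simple (Ramdas et al., 2020; Clerico et al., 2026). When both hypotheses are closed convex sets on a finite alphabet, an adaptive adversary does not change the error exponents (Brandão et al., 2020). Confidence sets, however, involve a composite null, a nonconvex alternative and a fixed level. *Our aim is to find the price of betting in this setting.*

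**Overview of results.** Suppose that some test with $n$ i.i.d. observations has level $\alpha$ on $\mathcal P$ and power $3/4$ on a set $\mathcal Q$. Let $\Pi(n,k,\alpha)$ be the expected rejection time of the best betting strategy, in the worst case over all such problems on $k$ letters. We prove that, for $n\ge 300L$ and up to universal constants,
$$\Pi(n,k,\alpha)\asymp F(n,k,\alpha):=n+\frac{n^2}{L}\log\Big(1+\frac{\sqrt{kL}}{n}\Big).\tag{1}$$
The formula has three regimes.

| Alphabet size | Observations needed by betting |
|---|---|
| $k\le L$ | $n$ |
| $L\le k\le n^2/L$ | $n\sqrt{k/L}$ |
| $k\ge n^2/L$ | $(n^2/L)\log(2kL/n^2)$ |

The upper bound follows from a conversion theorem that assumes nothing about the null except convexity (Theorem 3.1). It says that the ability to *test* a convex hypothesis implies the ability to *learn a profitable bet* against it. This can happen long before the distribution is learned: for fixed $n$, the cost is only logarithmic in $k$.

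The lower bound (Theorem 4.1) holds for all betting strategies, and uses a null of the form $\mathbb E X=\mu$ with $X$ a bounded vector. It therefore answers the question of near-optimality in general observation spaces in the negative, when performance is measured by the time needed to exclude a false mean. The gap also appears in a standard problem. Tolerant $\chi^2$ goodness-of-fit testing takes order $\sqrt k$ i.i.d. observations, but order $k$ by betting (Proposition 4.4).

Finally, Theorem 5.1 converts any confidence sequence for i.i.d. data into a betting confidence sequence. It pays the price (1) and an iterated-logarithm term.

**Outline of the paper.** Section 2 gives the definitions. Sections 3 and 4 state the upper and lower bounds and outline their proofs, and Section 5 treats confidence sequences. Section 6 gives a version for expected log-wealth and discusses related work. Complete proofs are in the appendices.

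## 2 Preliminaries

Throughout, $\mathcal X$ is a measurable space and $\mathcal P$ is a nonempty convex set of probability measures on it. We fix $\alpha\le1/8$, so that $L=\log(1/\alpha)\ge3\log2>2$. We write $P[f]=\int f\,dP$, $P^n$ for the product measure, and $X^t=(X_1,\ldots,X_t)$.

### 2.1 Tests for i.i.d. data

**Definition 2.1.** The pair $(\mathcal P,\mathcal Q)$ is *$(n,\alpha)$-testable* if there is a measurable $\varphi:\mathcal X^n\to[0,1]$ with $P^n[\varphi]\le\alpha$ for all $P\in\mathcal P$ and $Q^n[\varphi]\ge3/4$ for all $Q\in\mathcal Q$.

**Remark 2.2.** Up to constants, this is equivalent to the existence of a level-$\alpha$ sequential test for i.i.d. data with expected rejection time at most $n$ on $\mathcal Q$. Truncating such a test at time $4n$ gives power $3/4$. Conversely, multiply the factors $(1+\varphi/\alpha)/2$ over successive blocks of $n$ observations. Their logarithms are at most $L$ and have mean at least $3L/4-\log2\ge2L/5$ on $\mathcal Q$. By Wald's equation, the product reaches $1/\alpha$ after $O(1)$ blocks on average.

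### 2.2 The betting approach

A *bet* is a measurable $e:\mathcal X\to[0,\infty]$ with $P[e]\le1$ for all $P\in\mathcal P$.

**Definition 2.3.** A *wealth process* is a sequence of measurable functions $W_t:\mathcal X^t\to[0,\infty]$ with $W_0=1$ and
$$\int W_{t+1}(x^t,x)\,P(dx)\le W_t(x^t)\qquad\text{for all }t,\ x^t\text{ and }P\in\mathcal P.$$
Let $\tau_h=\inf\{t:W_t\ge e^h\}$, and define the *betting complexity*
$$N_{\rm bet}(\mathcal P,\mathcal Q,\alpha)=\inf_W\sup_{Q\in\mathcal Q}\mathbb E_Q[\tau_L].$$
The *price of betting* $\Pi(n,k,\alpha)$ is the supremum of $N_{\rm bet}$ over all $(n,\alpha)$-testable pairs with convex $\mathcal P$ and $|\mathcal X|\le k$.

Products of predictably chosen bets are wealth processes. For a mean null, the usual bets are $1+\langle\lambda,x-\mu\rangle$. Mixtures of wealth processes are wealth processes, and so is the minimum of a wealth process and a constant $c\ge1$. By Ville's inequality, $\mathbb P(\tau_L<\infty)\le\alpha$ whenever every conditional law of $X_{t+1}$ given $X^t$ lies in $\mathcal P$.

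### 2.3 Log-optimal bets and prediction

We use the existence of a log-optimal bet, called the numeraire.

**Fact 2.4** (Larsson et al., 2025, Theorem 2.6). *For every probability measure $R$ there is a bet $e^*$, positive $R$-almost surely, such that $R[e/e^*]\le1$ for every bet $e$.*

We apply this only to bounded $e$, with $c/\infty=0$.

Given a finitely supported prior $\pi$ on $\mathcal Q$, the *Bayes law* first draws $Q\sim\pi$ and then draws i.i.d. observations from $Q$. Write $\pi_t$ for the posterior after $t$ observations, and $R_\pi=\sum_Q\pi(Q)Q$. Then $R_{\pi_t}$ is the predictive law of $X_{t+1}$.

**Definition 2.5.** The *learning curve* of $\mathcal Q$ is $r_m(\mathcal Q)=\sup_\pi I(Q;X_{m+1}\mid X^m)$, where $I$ is mutual information under the Bayes law and the supremum is over finitely supported priors.

The predictive law minimizes the Bayes risk for Kullback–Leibler loss. Hence $r_m(\mathcal Q)\le\sup_{Q\in\mathcal Q}\mathbb E_Q\,\mathrm{KL}(Q\|\widehat Q)$ for every estimator $\widehat Q$ based on $X^m$. On $k$ letters, the add-one estimator gives the standard bound (Fact A.3)
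$$r_m(\mathcal Q)\le\log(1+k/m).\tag{2}$$

## 3 Converting a test into a betting strategy

Our first main result holds on any sample space.

**Theorem 3.1.** *Let $(\mathcal P,\mathcal Q)$ be $(n,\alpha)$-testable, with $\mathcal P$ convex and $\mathcal Q$ dominated by a $\sigma$-finite measure. Let $m$ be an integer such that*
$$m\ge120\,n\qquad\text{and}\qquad m\ge\frac{60\,n^2}{L}\,r_m(\mathcal Q).\tag{3}$$
*Then there is a wealth process such that, for all $Q\in\mathcal Q$ and $h>0$,*
$$\mathbb E_Q[\tau_h]\le3m+360\,n\,h/L.$$
*In particular, $N_{\rm bet}(\mathcal P,\mathcal Q,\alpha)\le6m$.*

The test collects $L$ units of evidence from $n$ observations. After a start-up cost of order $m$, the bettor collects evidence at a rate of the same order.

**Corollary 3.2.** *On $k$ letters, (3) holds with $m=\lceil120F(n,k,\alpha)\rceil$. Hence $\Pi(n,k,\alpha)\le726\,F(n,k,\alpha)$ for all $n$ and $k$.*

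**Remark 3.3.** If $r_m\le D/m$, as for a Gaussian location family in $\mathbb R^D$, the theorem gives $N_{\rm bet}=O(n+n\sqrt{D/L})$. The overhead is the square root of the dimension, whatever the convex null. If $r_m=O(m^{-\gamma})$, it gives $N_{\rm bet}=O(n+(n^2/L)^{1/(1+\gamma)})$.

*Proof outline of Theorem 3.1.* We first play against a fixed prior.

- Given the past, the next $n$ observations follow a mixture of alternatives, so the test still has power $3/4$ on them.
- If those observations are nearly independent given the past, the test also detects the predictive law. By convexity of the null, a truncated log-optimal bet for the predictive law then earns order $L/n$ per round.
- The dependence among those observations is paid for by a decrease in the information that each observation carries about $Q$. Its total over all rounds after time $m$ is at most $n^2r_m/2$ in expectation.

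So most rounds are profitable once $mL$ is large compared with $n^2r_m$. A minimax argument removes the prior. The details are in Appendix B. ∎

## 4 A matching lower bound

### 4.1 The price of betting on a mean vector

**Theorem 4.1.** *There is a universal $c>0$ with the following property. For all $k\ge2$, $\alpha\le1/8$ and $n\ge300L$, there are a set $\mathcal X\subset[0,1]^k$ with at most $k$ points, a vector $\mu$, and a set $\mathcal Q$ such that, for*
$$\mathcal P=\{P\text{ on }\mathcal X:\ \mathbb E_PX=\mu\},$$
*the pair $(\mathcal P,\mathcal Q)$ is $(n,\alpha)$-testable and $N_{\rm bet}(\mathcal P,\mathcal Q,\alpha)\ge c\,F(n,k,\alpha)$.*

Together with Corollary 3.2, this proves (1). It also shows that some complexity assumption is needed in Theorem 3.1.

**Corollary 4.2.** *For every $\alpha\le 1/8$ there is a $(\lceil300L\rceil,\alpha)$-testable pair on a countable alphabet, with $\mathcal P$ convex, for which $N_{\rm bet}=\infty$.*

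**Remark 4.3.** These bounds also cover every nonnegative process that starts at one and is a supermartingale, in the data filtration, under each i.i.d. null law. In the main construction, the distributions with full support are dense in $\mathcal P$, so such a process satisfies Definition 2.3. Supermartingales were already known to be powerless for testing exchangeability against dependent alternatives (Ramdas et al., 2022). Here the null is convex and the alternatives are i.i.d.

*Proof outline of Theorem 4.1.* If the predictive law of some prior stays in the null, then the Bayes law is itself an adaptive null law, and no bettor can profit from it. We therefore need alternatives that are quickly detected but slowly predicted.

We split the alphabet into $B$ blocks. In each block, the alternative is uniform on the graph of an unknown symmetric $d\times d$ matrix over $\mathbb F_2$. Any two observations from one block satisfy a known bilinear identity, so a test needs only order $L$ such pairs. The predictive law in a block stays diffuse until that block has received nearly $d$ observations. The null consists of diffuse laws, and rare auxiliary letters turn it into a mean constraint. Choosing $B$, $d$ and the total mass of the blocks gives (1). The details are in Appendix C. ∎

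### 4.2 Tolerant goodness of fit

Let $U$ be uniform on an even number $k$ of letters, and let $0<\varepsilon\le1$.

**Proposition 4.4.** *Let $\mathcal P=\{P:\chi^2(P\|U)\le\varepsilon^2/2\}$ and $\mathcal Q=\{Q:\chi^2(Q\|U)\ge\varepsilon^2\}$. This pair is $(n,\alpha)$-testable with $n=O(L\sqrt k/\varepsilon^2)$, but $N_{\rm bet}\ge k/(64\varepsilon^2)$.*

At a fixed level, betting on this problem thus takes as many observations as estimating the whole distribution to accuracy $\varepsilon^2$ in $\chi^2$. The proof is in Appendix C.3.

## 5 Confidence sequences

Let $\mathcal X$ have $k$ letters, and let $\vartheta(P)$ be a parameter whose level sets $\mathcal P_\theta=\{P:\vartheta(P)=\theta\}$ are convex. The mean of any vector-valued function is an example. A *betting confidence sequence* (CS) uses a wealth process for each $\mathcal P_\theta$, and discards $\theta$ at the time $\tau^\theta$ when that process first reaches $1/\alpha$.

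**Theorem 5.1.** *Consider any CS for $\vartheta$ with coverage $1-\alpha$ under i.i.d. sampling, and let $\sigma^\theta$ be the first time it excludes $\theta$. There is a betting CS such that, for every $Q$ and $\theta$ with $n:=\lceil\mathbb E_Q\sigma^\theta\rceil<\infty$,*
$$\mathbb E_Q[\tau^\theta]\le C\Big(F(n,k,\alpha)+\frac{n\log\log(16n)}{L}\Big),$$
*where $C$ is a universal constant.*

The betting CS does not depend on $Q$ or $n$. It keeps its coverage for dependent data whose conditional laws share the parameter value. By Theorem 4.1 and Remark 2.2, the term $F$ cannot be improved for mean vectors.

*Proof outline of Theorem 5.1.* We apply Theorem 3.1 to the competitor truncated at each time $2^j$, and split the initial wealth among the resulting strategies. The details are in Appendix D.1. ∎

## 6 Discussion, extensions, and open questions

### 6.1 Expected log-wealth

When evidence is measured by its expected logarithm (Grünwald et al., 2024), the conversion loses no multiplicative constant.

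**Proposition 6.1.** *Let $|\mathcal X|=k$, and let the convex set $\mathcal P$ contain a distribution with full support. Suppose $E:\mathcal X^n\to(0,\infty)$ satisfies $P^n[E]\le1$ for all $P\in\mathcal P$. For every $N$ there is a wealth process such that, for every distribution $Q$,*
$$Q^N[\log W_N]\ge\frac Nn\,Q^n[\log E]-\frac{n-1}{2}\log k.$$

So betting on one observation at a time matches betting on blocks, up to an additive loss that does not grow with $N$. The proof is in Appendix D.2.

### 6.2 Related work and sources of the arguments

The closest earlier result we know is that of Blanc and Valiant (2025). They convert algorithms that tolerate oblivious corruption into algorithms that tolerate adaptive corruption, using $O(n^4\log^2k)$ observations. They also give a nearly quadratic separation for subtractive contamination. Their adversary edits a whole sample under a cost constraint, whereas ours chooses conditional laws from an arbitrary convex set.

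Lemma B.3 is a form of the pinning, or correlation-rounding, argument (Montanari, 2008; Raghavendra and Tan, 2012). That argument also yields finite de Finetti theorems (Berta et al., 2024). The subspaces in Theorem 4.1 were suggested by stabilizer states, which can be tested from a constant number of copies (Gross et al., 2021) and are learned from a linear number (Montanaro, 2017). Proposition 4.4 uses the prior of Paninski (2008).

### 6.3 What the results do not cover

The strategies above depend on the competitor, and are obtained through a minimax argument. We do not give an efficient algorithm for computing them. Our criterion is the time needed to exclude each false parameter value. A bound on the diameter of a confidence set requires simultaneous exclusion, and its price remains to be determined. Finally, (1) is a worst case over convex nulls, and particular nulls can be much cheaper.

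## 7 Conclusion

We determined the worst-case price of betting for convex hypotheses, jointly in the sample size, the alphabet size and the level. It is a constant factor when $k=O(\log(1/\alpha))$, which is consistent with the known optimality as $\alpha\to0$. At a fixed level, the factor grows like $\sqrt k$ until the sample size has been squared, and only logarithmically afterwards. In high-dimensional problems, using blocks of observations or general e-processes can therefore save a polynomial factor, even for a hypothesis about a bounded mean.

## A Additional background

**Fact A.1** (Change of measure). *If $M$ and $M'$ are probability measures, $G\ge0$, and $\log G$ is $M$-integrable, then $M[\log G]\le\mathrm{KL}(M\|M')+\log M'[G]$.*

**Fact A.2** (Separation). *If a nonempty convex set in $\mathbb R^J$ has no point with all coordinates greater than $c$, then some probability vector $\pi$ satisfies $\langle\pi,v\rangle\le c$ for every $v$ in the set.*

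**Fact A.3** (Add-one estimator). *On $k$ letters, let $N_x$ count the occurrences of $x$ in $X^m$, and let $\widehat Q(x)=(N_x+1)/(m+k)$. Then $\mathbb E_Q\,\mathrm{KL}(Q\|\widehat Q)\le\log\frac{m+k}{m+1}$.*

Indeed, by Jensen's inequality the risk is at most $\log\sum_xQ(x)^2\,\mathbb E[1/\widehat Q(x)]$, and $\mathbb E[1/(N_x+1)]\le1/((m+1)Q(x))$.

## B Proof of the upper bound (Theorem 3.1)

For a finitely supported prior $\pi$, define
$$M_\pi=\sum_Q\pi(Q)Q^n,\qquad T(\pi)=\mathrm{KL}(M_\pi\|R_\pi^n).$$
Every one-dimensional marginal of $M_\pi$ is $R_\pi$, so $T(\pi)$ measures the dependence among $n$ observations. Expanding $\sum_Q\pi(Q)\mathrm{KL}(Q^n\|R_\pi^n)$ in two ways gives
$$T(\pi)=nI_\pi(Q;X_1)-I_\pi(Q;X^n).\tag{4}$$
On the priors supported by a given finite set, both terms are finite and continuous in $\pi$. This follows by dominated convergence, since the densities with respect to the uniform mixture are bounded.

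### B.1 Three lemmas

The first lemma is the only step of the conversion that uses convexity of $\mathcal P$.

**Lemma B.1.** *Let $e^*$ be the numeraire for $R$, and let $\nu$ be the subprobability measure with $d\nu=dR/e^*$. For every bounded measurable $f\ge0$ on $\mathcal X^n$,*
$$\nu^n[f]\le\sup_{P\in\mathcal P}P^n[f].$$

*Proof.* For bounded $g\ge0$ and $\delta>0$, the function $g/(\sup_PP[g]+\delta)$ is a bet. Fact 2.4 therefore gives $\nu[g]\le\sup_PP[g]$.

Fix $\varepsilon>0$. For any finite family of bounded nonnegative functions, there is a single $P\in\mathcal P$ with $P[g]>\nu[g]-\varepsilon$ for every $g$ in the family. Otherwise Fact A.2, applied to the convex set of vectors $(P[g]-\nu[g])_g$, would give a convex combination of the functions that violates the previous inequality.

We may assume that $f$ is symmetric. Choose $P_1,\ldots,P_J\in\mathcal P$ successively. At stage $j$, use the finite family of functions obtained by integrating $n-1$ arguments of $f$ against measures from $\{\nu,P_1,\ldots,P_{j-1}\}$. For $j_1<\cdots<j_n$, replace $P_{j_n},P_{j_{n-1}},\ldots,P_{j_1}$ by $\nu$ in that order. This gives
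$$(P_{j_1}\otimes\cdots\otimes P_{j_n})[f]\ge\nu^n[f]-n\varepsilon.$$
The average $\bar P=J^{-1}\sum_jP_j$ lies in $\mathcal P$. Keeping only the terms with distinct indices in its $n$-fold product,
$$\bar P^n[f]\ge\frac{J(J-1)\cdots(J-n+1)}{J^n}\,(\nu^n[f]-n\varepsilon).$$
Let $J\to\infty$ and then $\varepsilon\to0$. ∎

The second lemma finds a profitable bet whenever $T(\pi)$ is small. It controls a negative moment, because expected log-wealth alone would not control the rejection time. Put $s=1/(L+3)$.

**Lemma B.2.** *For every finitely supported prior $\pi$ on $\mathcal Q$ there is a bet $e$, bounded and bounded away from zero, with*
$$R_\pi[e^{-s}]<\exp\Big(-\frac s2\cdot\frac{L/3-T(\pi)}{n}\Big).\tag{5}$$

*Proof.* Drop the subscript $\pi$. Let $e^*$ be the numeraire for $R$, and set
$$Z=\log e^*,\quad \ell=L+1,\quad Y=\min(Z,\ell),\quad A=\{Z>\ell\},\quad p=R(A),\quad Z'=Z\mathbf 1_{A^c}.$$
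Since $R[\exp(-Z)]\le1$, both $Y$ and $Z'$ are integrable. Also $R[\exp(-Z')]\le1+p$.

**Step 1: The truncated growth rate.** Let $\varphi'=\varphi\cdot\mathbf 1\{x_i\notin A\text{ for all }i\}$, and
$$G=\exp\Big(-\sum_{i=1}^nZ'(x_i)\Big)\,(1+\varphi'/\alpha).$$
By Lemma B.1,
$$R^n[G]\le(1+p)^n+\nu^n[\varphi]/\alpha\le2\exp(np).$$
The marginals of $M$ equal $R$, so $M[\varphi']\ge3/4-np$. By concavity, $\log(1+u/\alpha)\ge uL$ for $u\in[0,1]$. Fact A.1 now gives
$$-nR[Z']+L(3/4-np)\le M[\log G]\le T+\log2+np.$$
Since $R[Y]=R[Z']+(L+1)p$, this rearranges to
$$nR[Y]\ge3L/4-\log2-T\ge2L/5-T.\tag{6}$$

**Step 2: A negative moment.** We claim that, pointwise,
$$\exp(-sY)\le1-\tfrac s2Y+\tfrac s2\big(\exp(-Z)-1\big).\tag{7}$$
Let $\psi(z)=\exp(-z)-1+z$, and note that $s=1/(\ell+2)$. For $Z\le\ell$, inequality (7) reads $\psi(sZ)\le\frac s2\psi(Z)$.

- If $Z\le0$, the power series gives $\psi(sZ)\le s^2\psi(Z)$, which suffices.
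- If $0\le Z\le\ell$, then $\psi(sZ)\le s^2Z^2/2\le\frac s2Z^2/(Z+2)\le\frac s2\psi(Z)$. The last step uses $\exp(-z)\ge(2-z)/(2+z)$ for $z\ge0$.
- If $Z>\ell$, it suffices that $s^2\ell^2/2\le\frac s2(\ell-1)$. This holds because $\ell\ge2$.

Integrating (7) and using (6),
$$R[\exp(-sY)]\le1-\tfrac s2R[Y]\le\exp\Big(-\frac s2\cdot\frac{2L/5-T}{n}\Big).$$
The function $\exp(Y)\le e^*$ is a bounded bet. Since $2/5>1/3$, the bet $e=(1-\eta)\exp(Y)+\eta$ satisfies (5) for small $\eta>0$. ∎

The third lemma shows that $T(\pi_t)$ cannot often be large. Write $I_t=I(Q;X_{t+1}\mid X^t)$ under the Bayes law.

**Lemma B.3.** *For every $m\ge0$, we have $\sum_{t\ge m}\mathbb E\,T(\pi_t)\le\binom n2I_m$.*

*Proof.* By (4) and the chain rule,
$$\mathbb E\,T(\pi_t)=\sum_{j=0}^{n-1}(I_t-I_{t+j}).$$
This identity with $n=2$, together with $T\ge0$, shows that $I_t$ is nonincreasing. Since $I_t\ge0$, telescoping gives $\sum_{t\ge m}(I_t-I_{t+j})\le jI_m$. Now sum over $j$. ∎

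### B.2 Proof of the theorem

Put $\Lambda=mL/(120n)$, so that $\Lambda\ge L$.

**Step 1: A strategy for a fixed prior.** Fix a prior on a finite subset of $\mathcal Q$, and consider the simplex of all priors on that subset. For a fixed bet $e$ from Lemma B.2, both sides of (5) are continuous in $\pi$. So each such bet satisfies (5) on an open set, and finitely many of these sets cover the simplex. Choosing the first set that contains $\pi$ gives a measurable map $\pi\mapsto e_\pi$ with finitely many values, for which (5) always holds.

Do not bet during the first $m$ rounds. For $t=m,\ldots,2m-1$, use the bet $e_{\pi_t}$ on $X_{t+1}$. On histories where the posterior is undefined, use the prior in its place. Let
$$S=\frac1n\sum_{t=m}^{2m-1}\big(L/3-T(\pi_t)\big).$$
By (5) and iterated conditioning, $\mathbb E[W_{2m}^{-s}\exp(sS/2)]\le1$ under the Bayes law. Hence, with probability at least $19/20$,
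$$\log W_{2m}\ge S/2-(L+3)\log20.$$
By Lemma B.3, Markov's inequality and (3),
$$\mathbb P\Big(\sum_{t=m}^{2m-1}T(\pi_t)>\frac{mL}6\Big)\le\frac{3n^2r_m}{mL}\le\frac1{20}.$$
So, with probability at least $9/10$,
$$\log W_{2m}\ge\frac{mL}{12n}-3(L+3)\ge10\Lambda-7.5L\ge2\Lambda.$$

**Step 2: Removing the prior.** Let $\mathcal W$ be the convex set of wealth processes up to time $2m$ with values in $[0,\exp(2\Lambda)]$. For $W\in\mathcal W$, put $f_W=\exp(-2\Lambda)W_{2m}$. Capping the strategy of Step 1 shows that every finitely supported prior admits a $W\in\mathcal W$ with $\sum_Q\pi(Q)Q^{2m}[f_W]\ge9/10$. By Fact A.2, every finite subset of $\mathcal Q$ then admits a single $W\in\mathcal W$ with $Q^{2m}[f_W]\ge7/8$ for all its members.

Let $\lambda$ be a probability measure dominating $\mathcal Q$. The set $\mathcal K=\{f_W:W\in\mathcal W\}$ is convex and bounded in $L^2(\lambda^{2m})$. It is also closed. Indeed, if $f_{W^{(j)}}$ converges, pass to a subsequence that converges almost everywhere and set $W_t=\liminf_jW^{(j)}_t$. Then $W\in\mathcal W$ by Fatou's lemma.

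Thus $\mathcal K$ is weakly compact. Its subsets $\{f\in\mathcal K:Q^{2m}[f]\ge7/8\}$ are convex and closed, hence weakly closed. They have the finite intersection property, so some $W\in\mathcal W$ has $Q^{2m}[f_W]\ge7/8$ for all $Q\in\mathcal Q$. By Markov's inequality applied to $1-f_W$,
$$Q^{2m}\big(W_{2m}\ge\tfrac12\exp(2\Lambda)\big)\ge3/4\qquad\text{for all }Q\in\mathcal Q.$$

**Step 3: Restarting.** Run the wealth process $(1+W)/2$ afresh on successive batches of $2m$ observations, and reinvest all proceeds. Since $\exp(\Lambda)\ge8$, each batch multiplies the wealth by at least $\exp(\Lambda)$ with probability at least $3/4$. It always multiplies the wealth by at least $1/2$.

At the ends of batches, the log-wealth is therefore bounded below by a random walk with steps in $\{\Lambda,-\log2\}$. The drift is at least $3\Lambda/4-(\log2)/4\ge2\Lambda/3$. By Wald's equation, this walk reaches $h$ after at most $(h+\Lambda)/(2\Lambda/3)$ steps on average. Hence
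$$\mathbb E_Q[\tau_h]\le3m(1+h/\Lambda)=3m+360\,nh/L.\qquad∎$$

### B.3 Proof of Corollary 3.2

Put $a=n^2/L$ and $\beta=\sqrt{k/a}$, so that $F=n+a\log(1+\beta)$. Then $m\ge120n$ and $m\ge120a\log(1+\beta)$. Using $\log(1+\beta)\ge\beta/(1+\beta)$, we get $k/m\le\beta(1+\beta)$, and so $1+k/m\le(1+\beta)^2$. By (2), $60ar_m\le120a\log(1+\beta)\le m$. Finally, $6m\le726F$. ∎

## C Proofs of the lower bounds (Section 4)

**Lemma C.1.** *Let $\mathcal X$ be finite, and let $\pi$ be a finitely supported prior on $\mathcal Q$. Suppose $N\eta\le1/8$. Suppose also that, with Bayes probability at least $3/4$, each of $R_{\pi_0},\ldots,R_{\pi_{N-1}}$ is within total variation distance $\eta$ of some member of $\mathcal P$. Then $N_{\rm bet}\ge(N+1)/2$.*

*Proof.* Define an adaptive null law as follows. At each history, use a member of $\mathcal P$ within $\eta$ of the predictive law if there is one, and any member of $\mathcal P$ otherwise. Couple this law with the Bayes law step by step, maximally while the two paths agree. The paths differ by time $N$ with probability at most $1/4+N\eta$.

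By Ville's inequality, any wealth process then has Bayes probability at most $\alpha+1/4+1/8\le1/2$ of reaching $1/\alpha$ by time $N$. Its expected rejection time, averaged over $\pi$, is at least $(N+1)/2$. ∎

### C.1 Proof of Theorem 4.1

Keep the notation $a=n^2/L$ and $\beta=\sqrt{k/a}$.

If $k<2^{18}L$, then $F\le n+a\beta\le513n$. Take $\mathcal X=\{0,1\}$, $\mu=0$ and $\mathcal Q=\{\mathrm{Bernoulli}(2/n)\}$. Rejecting when a one is observed gives level zero and power at least $1-\exp(-2)>3/4$. No wealth process exceeds one before the first one is observed, so $N_{\rm bet}\ge n/2$.

From now on, assume $k\ge2^{18}L$.

**Step 1: Parameters.** Set
$$B=\Big\lfloor\min\Big(\frac a{400},\frac k{1024}\Big)\Big\rfloor,\qquad d=\lfloor\log_4(k/B)\rfloor-1,\qquad\rho=10\sqrt{B/a},\qquad\kappa=2^{-d-2}.$$
Since $n\ge300L$, the minimum is at least $225L$. Therefore
$$B\ge100L,\quad B\ge\frac{\min(a,k)}{2048},\quad d\ge4,\quad4^{d+1}B\le k,\quad\rho\le\frac12,\quad\frac{n\rho}B\le1.\tag{8}$$

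**Step 2: The null.** Let $V=\mathbb F_2^d\times\mathbb F_2^d$ and $\mathcal Z=\{1,\ldots,B\}\times V$. Call $\{b\}\times V$ *block $b$*. The alphabet consists of $\mathcal Z$, two auxiliary letters $z^+,z^-$ for each $z\in\mathcal Z$, and one further letter $*$. It has $3B4^d+1\le k$ letters.

For a constant $\Gamma>0$ to be chosen in Step 5, let $\mathcal P$ consist of the laws satisfying
$$\begin{aligned}
P(\text{block }b)&=\rho/B&&\text{for every }b,\\
(B/\rho)P(z)-\Gamma P(z^+)+\Gamma P(z^-)&=\kappa&&\text{for every }z\in\mathcal Z,\\
\Gamma\textstyle\sum_zP(z^+)&=B/8.
\end{aligned}\tag{9}$$
These equations specify the mean of a function with at most $k$ coordinates. Its values at distinct letters are distinct. After an affine rescaling, we may therefore identify the letters with points of $[0,1]^k$, and $\mathcal P$ with a mean null.

For a law that gives each block mass $\rho/B$, let $p_b$ be its conditional law on block $b$. Define its *excess* in block $b$ as
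$$\epsilon_b=\sum_{v\in V}(p_b(v)-\kappa)_+.$$
By (9), every $P\in\mathcal P$ has $\sum_b\epsilon_b\le B/8$.

Conversely, let $R$ be a law on $\mathcal Z\cup\{*\}$ with block masses $\rho/B$ and $\sum_b\epsilon_b\le B/8$. Choose numbers $w_z^+\ge((B/\rho)R(z)-\kappa)_+$ with sum $B/8$. Put $w_z^-=\kappa-(B/\rho)R(z)+w_z^+\ge0$. Move mass $w_z^\pm/\Gamma$ from $*$ to $z^\pm$. The total mass moved is at most
$$\eta:=(B+\kappa|\mathcal Z|)/\Gamma.$$
Since $R(*)\ge1/2$, this is possible when $\eta\le1/2$. The result satisfies (9), so $R$ is within $\eta$ of a member of $\mathcal P$.

**Step 3: The alternatives.** For symmetric $d\times d$ matrices $S_1,\ldots,S_B$ over $\mathbb F_2$, define a law as follows. With probability $1-\rho$, output $*$. Otherwise draw $b$ and $u\in\mathbb F_2^d$ uniformly, and output $(b,(u,S_bu))$. Let $\mathcal Q$ be the set of all these laws.

**Step 4: The test.** On $V$, define
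$$\omega\big((u,y),(u',y')\big)=u\cdot y'+u'\cdot y\in\mathbb F_2.$$
Let $K$ be the number of blocks that contain at least two of the $n$ observations. Reject if $K\ge4L$ and, in each of these $K$ blocks, $\omega$ vanishes on the first two observations.

*Level.* Fix $P\in\mathcal P$. Let $q_b$ be the probability that $\omega$ vanishes on two independent draws from $p_b$. The matrix $H=((-1)^{\omega(v,v')})_{v,v'}$ satisfies $HH^\top=4^dI$, so it has operator norm $2^d$. The vector $p_b'=\min(p_b,\kappa)$ has total mass $1-\epsilon_b$ and $\|p_b'\|_2^2\le\kappa$. Hence
$$2q_b-1=p_b^\top Hp_b\le2^d\|p_b'\|_2^2+1-(1-\epsilon_b)^2\le\tfrac14+2\epsilon_b.$$
The average of the $q_b$ is therefore at most $3/4$.

All blocks have the same mass. So, given $K$, the set of blocks with at least two observations is a uniformly random $K$-subset. Given the block labels of the observations, the checks in different blocks are independent. By Maclaurin's inequality, the average of $\prod_bq_b$ over $K$-subsets is at most $(3/4)^K$. The rejection probability is thus at most $(3/4)^{4L}\le\alpha$.

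*Power.* Under any alternative, every check passes because the matrices are symmetric. Put $\lambda=n\rho/B\le1$. Then
$$\mathbb EK\ge B\binom n2\Big(\frac\lambda n\Big)^2\Big(1-\frac1n\Big)^{n-2}\ge\frac{B\lambda^2}{11}=\frac{100L}{11}\ge8L.$$
Multinomial counts are negatively associated (Joag-Dev and Proschan, 1983), so $\operatorname{Var}K\le\mathbb EK$. Chebyshev's inequality gives $\mathbb P(K<4L)\le4/\mathbb EK\le1/4$. Thus the pair is $(n,\alpha)$-testable, for every choice of $\Gamma$ with $\eta\le 1/2$.

**Step 5: The predictive law.** Let the prior choose $S_1,\ldots,S_B$ independently and uniformly. Every predictive law gives mass $\rho/B$ to each block.

Suppose block $b$ has received $j\le d-4$ observations. Their first components span a subspace $A$ of dimension $r\le j$. The posterior of $S_b$ is uniform on a translate of the space of symmetric matrices that vanish on $A$. These matrices are the symmetric bilinear forms on $\mathbb F_2^d/A$.

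Fix $u\notin A$, and take a basis of $\mathbb F_2^d/A$ that begins with $u$. The first row of a uniformly random symmetric form is uniform. So $S_bu$ is conditionally uniform on a set of size $2^{d-r}$, and the predictive law satisfies
$$p_b(u,y)\le2^{-d}\,2^{r-d}\le\kappa\qquad\text{for }u\notin A.$$
All the excess therefore lies on $\{u\in A\}$, which has mass $2^{r-d}\le1/16$.

Suppose now that at most $dB/64$ observations have fallen in $\mathcal Z$. Then at most $B/16$ blocks have received $d-3\ge d/4$ or more observations. Each of these has excess at most one, so $\sum_b\epsilon_b\le B/16+B/16=B/8$. By Step 2, the predictive law is within $\eta$ of a member of $\mathcal P$.

Take $N=\lfloor dB/(256\rho)\rfloor$, which is at least one, and choose $\Gamma$ so large that $N\eta\le1/8$. By Markov's inequality, with probability at least $3/4$, at most $dB/64$ of the first $N$ observations fall in $\mathcal Z$. Lemma C.1 gives
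$$N_{\rm bet}\ge\frac{dB}{512\rho}=\frac{d\sqrt{aB}}{5120}.\tag{10}$$

**Step 6: Comparison with $F$.** By (8), $\sqrt{aB}\ge10n$ and $\sqrt{aB}\ge a\min(1,\beta)/46$. Since $k/B\ge400\beta^2$, we have $d\ge\max\{4,\log_2(5\beta)\}$. Hence $d\min(1,\beta)\ge\log(1+\beta)$. So (10) is at least a universal constant times each of $n$ and $a\log(1+\beta)$, and therefore at least $cF$. ∎

### C.2 Proof of Corollary 4.2

Take $n=\lceil300L\rceil$, $B=\lfloor a/400\rfloor$ and $\rho=10\sqrt{B/a}$. Carry out Steps 2–5 above for every $d\ge4$, on disjoint alphabets. Let $\mathcal P$ be the convex hull of the resulting nulls, and let $\mathcal Q$ be the union of the alternatives.

Merge the blocks with the same label $b$. A pair of observations now passes the check if both have the same $d$ and $\omega$ vanishes on them. A null mixture with weights $w_d$ gives mass $\rho/B$ to each merged block, and has
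$$q_b=\sum_dw_d^2q_b^{(d)}\le\sum_dw_dq_b^{(d)}.$$
So Step 4 applies unchanged. A wealth process for $\mathcal P$ restricts to a wealth process for each component null. Thus (10) holds for every $d$, and $N_{\rm bet}=\infty$. ∎

### C.3 Proof of Proposition 4.4

Note that $\chi^2(P\|U)=k\|P-U\|_2^2$. Theorem 1 of Diakonikolas et al. (2016) distinguishes $\|P-U\|_2^2\le\varepsilon^2/(2k)$ from $\|P-U\|_2^2\ge\varepsilon^2/k$, with error probability at most $1/4$, using $\lceil3200\sqrt k/\varepsilon^2\rceil$ observations. A majority vote over $O(L)$ repetitions proves testability.

For the lower bound, take independent uniform signs $\sigma_1,\ldots,\sigma_{k/2}$. Give the letters $2i-1$ and $2i$ probabilities $(1\pm\varepsilon\sigma_i)/k$. The predictive law at time $t$ has $\chi^2$-divergence $\varepsilon^2D_t$ from $U$, where
$$D_t=\frac2k\sum_i\mathbb E[\sigma_i\mid X^t]^2$$
is a nonnegative submartingale. By Pinsker's inequality,
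$$\mathbb E\big[\mathbb E[\sigma_i\mid X^N]^2\big]\le2I(\sigma_i;X^N)\le2I(\sigma_i;X^N\mid\sigma_{-i})\le4N\varepsilon^2/k.$$
The last step holds because an observation falls in pair $i$ with probability $2/k$, and then carries at most $\varepsilon^2$ nats about $\sigma_i$.

For $N=\lfloor k/(32\varepsilon^2)\rfloor$, Doob's inequality gives $\mathbb P(\max_{t\le N}D_t>1/2)\le1/4$. Apply Lemma C.1 with $\eta=0$. ∎

## D Proofs of the extensions

### D.1 Proof of Theorem 5.1

Fix $\theta$. For $j\ge0$, rejecting when $\sigma^\theta\le2^j$ is a level-$\alpha$ test of $\mathcal P_\theta$. Let $\mathcal Q_j$ be the set of laws against which it has power at least $3/4$. Let $W^{(j)}$ be the wealth process given by Theorem 3.1 and Corollary 3.2, or the constant one if $\mathcal Q_j$ is empty. Use the wealth process
$$W=\sum_{j\ge0}\frac{W^{(j)}}{(j+1)(j+2)}.$$
Given $Q$ and $n=\lceil\mathbb E_Q\sigma^\theta\rceil$, choose $j$ with $4n\le2^j<8n$. Then $Q\in\mathcal Q_j$ by Markov's inequality. Moreover, $W$ has reached $1/\alpha$ once $\log W^{(j)}$ reaches $h=L+\log((j+1)(j+2))$. Therefore
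$$\mathbb E_Q[\tau^\theta]\le363\,F(2^j,k,\alpha)+360\cdot2^j\,h/L.$$
The claim follows from $F(2^j,k,\alpha)\le64F(n,k,\alpha)$ and $h-L=O(\log\log(16n))$. ∎

### D.2 Proof of Proposition 6.1

Because $\mathcal P$ has a member with full support, all bets are finite, and the wealth processes up to time $N$ form a compact convex set.

Fix a finitely supported prior $\pi$, and let $e^*_\pi$ be the numeraire for $R_\pi$. Lemma B.1 gives $R_\pi^n[E/\prod_ie^*_\pi(x_i)]\le1$. By Fact A.1,
$$nR_\pi[\log e_\pi^*]\ge M_\pi[\log E]-T(\pi).$$
Bet $e^*_{\pi_t}$ on $X_{t+1}$ for $t=0,\ldots,N-1$. The posterior is a martingale, so $\mathbb E\,M_{\pi_t}[\log E]=M_\pi[\log E]$. Lemma B.3 and $I_0\le\log k$ then give $\sum_Q\pi(Q)f_Q(W)\ge0$, where
$$f_Q(W)=Q^N[\log W_N]-\frac NnQ^n[\log E]+\frac{n-1}2\log k.$$
Replacing $W$ by $(1-\delta)W+\delta$ makes it strictly positive, and lowers each $f_Q$ by at most $-\log(1-\delta)$.

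Each $f_Q$ is concave and upper semicontinuous. For finitely many laws $Q$, apply Fact A.2 to the convex set of vectors dominated by $(f_Q(W))_Q$ for some strictly positive $W$. For every $\varepsilon>0$, this yields a $W$ with $f_Q(W)>-\varepsilon$ for all of these laws. The compact sets $\{W:f_Q(W)\ge-\varepsilon\}$, indexed by $Q$ and $\varepsilon$, thus have the finite intersection property. Any $W$ in their intersection satisfies the proposition. ∎
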